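\documentclass[10pt]{article}
\usepackage{amsmath,amssymb}
\def\bK{{\bf K}}
\def\E{{\mathbb E}}
\def\mC{{\mathbb C}}
\def\Tr{{\rm Tr}\,}
\def\sn{{\sf n}}

\begin{document}

\title{Security of Phase Mask Encryption against Arbitrary Measurements\\
-Exact Exponent and Required Key Length-}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Coherent pulse position modulation (CPPM) and its phase mask version are quantum random ciphers designed to stay secure when the key is disclosed after Eve's measurement. Sohma and Hirota proved this for a heterodyne receiver. We prove it for every measurement, also when Eve keeps a bounded quantum memory. Let a symbol of duration $T$ carry $RT$ nats in $CT$ photons, and let the memory hold $QT$ nats, with $R-Q>C$. For a random mask with four or more phases, Eve's optimal success probability decays with exponent exactly $(\sqrt{R-Q}-\sqrt C)^2$, and no passive linear encryption has a larger exponent. We also find the exact exponent of a finite random table of masks and give explicit polynomial masks. Finally, we show that a positive exponent requires a key length of order $T^2$, whatever key generator is used, and that this order suffices.
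\end{abstract}

\section{Introduction}

The quantum random cipher of H.~P.~Yuen \cite{Y1} uses a shared key to give the legitimate receiver (Bob) a better measurement than the eavesdropper (Eve) can choose. Its $N$-ary version, CPPM \cite{Y1,Y2}, starts from the pulse position modulation (PPM) signals
\begin{equation}\label{ppm0}
|0\rangle_1\otimes\cdots\otimes|\sqrt S\rangle_\ell\otimes\cdots\otimes|0\rangle_N,\qquad \ell=1,\dots,N,
\end{equation}
and mixes the modes in a passive optical network selected by the key. Sohma and Hirota described these networks by symplectic transformations \cite{S1}. In \cite{S2} they treated Yuen's phase mask, which only shifts the phases of the frequency components and is easier to build. A recent account of the field is \cite{YH}.

In a classical cipher the ciphertext $Y$ and the key $\bK$ determine the plaintext $X$, which gives the Shannon limit $H(X|Y)\le H(\bK)$. The criterion adopted in \cite{S2} for leaving this situation is
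\begin{equation}\label{crit}
H(X|Y^E,\bK)>H(X|Y^B,\bK),
\end{equation}
where $Y^E$ and $Y^B$ are the measurement results of Eve and Bob. Thus Eve receives the whole signal and is told the key after measuring it. Let $P_c$ be her probability of decoding the symbol, so that her symbol error probability is $1-P_c$. For $N=e^{RT}$, $S=CT$ and $R>C$, the main result of \cite{S2} is
\begin{equation}\label{SH}
P_c\le \exp\big[-T(\sqrt R-\sqrt C)^2+o(T)\big]\qquad\text{for a heterodyne receiver.}
\end{equation}
That other receivers gain little is asserted there without proof. The CPPM analysis of \cite{Y2} is also made for the heterodyne attack.

General measurements have been studied in quantum data locking \cite{DHLST}. Lupo, Wilde and Lloyd \cite{LWL} treat random phases on a single photon. Guha et al.\ \cite{Guha} treat weak coherent PPM pulses, and Lupo and Lloyd \cite{LL} random coherent-state codebooks on a lossy line. Holevo \cite{Hol} shows that heterodyne detection attains the accessible information of gauge-invariant Gaussian ensembles. These works give no error exponent for the ciphers above, and we know of no earlier version of (\ref{SH}) for general measurements.

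In this paper Eve makes any measurement and also keeps a quantum memory of dimension $D=e^{QT}$. For masks with independent phases taking four or more values we prove a finite-length bound, Eq.~(\ref{main}), and deduce
\begin{equation}\label{Es}
\lim_{T\to\infty}\Big(-\frac1T\ln P_c\Big)=E_s:=\big(\sqrt{R-Q}-\sqrt C\big)_+^2 ,
\end{equation}
where $(a)_+=\max\{a,0\}$. The case $Q=0$ extends (\ref{SH}) to all receivers and shows that it is tight. The same holds for CPPM with a Haar random network.

Unlike the heterodyne bound, a bound for all receivers must depend on the key length. For a random table of $N^{\nu T}$ masks we show that the exponent is exactly
\begin{equation}\label{Enu}
\min\{E_s,\,I(\nu)\},\qquad
I(\nu)=\begin{cases}\nu\ln(\nu/C)-\nu+C,&\nu>C,\\ 0,&\nu\le C.\end{cases}
\end{equation}
This key has length of order $T^2$. We prove that no passive linear encryption attains a positive exponent with a key of smaller order.

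Section~\ref{s2} describes the system and the attacks. Section~\ref{s3} derives a moment inequality for masked coherent states. Section~\ref{s4} uses it to prove (\ref{Es}), and Section~\ref{s5} evaluates the key length.

\section{PPM cipher and attack model}\label{s2}

\subsection{Signals and encryption}

For $\alpha\in\mC^M$ let $|\alpha\rangle=\otimes_j|\alpha_j\rangle$ be the coherent state of $M$ modes. The message $\ell\in\{1,\dots,N\}$ and the key $k\in\{1,\dots,K\}$ are independent and uniform. A passive linear encryption of (\ref{ppm0}), called a \emph{canonical encryption} in \cite{S2}, produces
\begin{equation}\label{canon}
|\psi_{k\ell}\rangle=|\sqrt S\,u_{k\ell}\rangle,\qquad u_{k1},\dots,u_{kN}\ \text{orthonormal in }\mC^M .
\end{equation}
Bob inverts the network and counts photons. His error probability is $(1-1/N)e^{-S}$, and $H(X|Y^B,\bK)=e^{-S}\ln N$.

A \emph{phase mask} is a vector $\zeta$ of $q$th roots of unity. We apply it to signals $\alpha^1,\dots,\alpha^N$ with a \emph{common spectrum}:
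\begin{equation}\label{mask}
|\psi_{\zeta\ell}\rangle=\otimes_{j=1}^M|\zeta_j\alpha_j^\ell\rangle,\qquad |\alpha_j^\ell|^2=s_j,\qquad \sum_js_j=S .
\end{equation}
The mask is \emph{fully random} if the $\zeta_j$ are independent and uniform. A time shift changes only the phases of a spectrum, so the pulses of \cite{S2} have a common spectrum. We assume that light outside the masked band is filtered out before transmission, since it is not encrypted. By \emph{masked PPM} we mean (\ref{mask}) with the discrete Fourier transform of (\ref{ppm0}),
\begin{equation}\label{ppm}
M=N,\qquad \alpha_j^\ell=\sqrt{S/N}\,e^{2\pi ij\ell/N}.
\end{equation}
This is a canonical encryption. In asymptotic statements $q\ge4$, $T\to\infty$ and
\[
\frac{\ln N}T\to R,\qquad \frac ST\to C>0,\qquad \frac{\ln D}T\to Q\in[0,R).
\]

We use two standard facts. First, the total photon number $\sn$ of $|\sqrt S\,u\rangle$ is Poisson with mean $S$, and $\Pr[\sn\ge\nu T+O(1)]=e^{-TI(\nu)+o(T)}$. A nondemolition count with result $n$ leaves the state $u^{\otimes n}$. Second, let $w_x$ be vectors with Gram matrix $\Gamma$. Their square-root measurement \cite{HJSWW}, applied to $w_x$, gives the outcome $x'$ with weight $|(\sqrt\Gamma)_{xx'}|^2$.

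\subsection{General attack}

Our model is state discrimination with post-measurement information \cite{BWW} and bounded quantum storage \cite{DFSS}. Eve applies an instrument with Kraus operators $A_y$ mapping into $\mC^D$, where $1\le D\le N$ and $\sum_yA_y^\dagger A_y=I$. We let her record the index $y$, which can only help her. She then learns $k$ and measures the memory with a POVM $\{\Lambda_\ell^{y,k}\}_\ell$. From now on
\begin{equation}\label{Pc}
P_c=\sup\ \frac1N\sum_y\E_k\sum_\ell\langle\psi_{k\ell}|A_y^\dagger\Lambda_\ell^{y,k}A_y|\psi_{k\ell}\rangle ,
\end{equation}
with the supremum over all such attacks. The case $D=1$ is an arbitrary measurement without memory. Continuous outcomes are covered: the families $(\Lambda_\ell^{y,k})_{k,\ell}$ lie in a compact set, so outcomes can be binned with arbitrarily small loss.

For $c\in\mC^N$ let $\|c\|_{(D)}^2$ be the sum of the $D$ largest values of $|c_\ell|^2$. This defines a norm. Put
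\[
F_k(\phi)=\big\|(\langle\psi_{k\ell}|\phi\rangle)_{\ell=1}^N\big\|_{(D)}^2 .
\]
The operator norms $\|\Lambda_\ell^{y,k}\|$ are at most $1$, and their sum over $\ell$ is at most $\sum_\ell\Tr\Lambda_\ell^{y,k}=D$. Let $\phi_i$ run over the vectors $A_y^\dagger e$, with $e$ in an orthonormal basis of $\mC^D$. Bounding each $\Lambda_\ell^{y,k}$ by its norm gives
\begin{equation}\label{red}
P_c\le\sup\ \frac1N\sum_i\E_kF_k(\phi_i),\qquad\text{where }\sum_i|\phi_i\rangle\langle\phi_i|=I .
\end{equation}
For $p\ge1$, the inequalities of H\"older and Jensen give
\begin{equation}\label{holder}
\frac1N\E_kF_k(\phi)\le\Big(\frac DN\Big)^{1-1/p}\Big(\E_{k,\ell}|\langle\phi|\psi_{k\ell}\rangle|^{2p}\Big)^{1/p},
\end{equation}
as in Arimoto's proof of the strong converse \cite{Ari}.

Let $\Pi_n$ project onto the states with at most $n$ photons. In (\ref{red}) write $\phi_i=\Pi_n\phi_i+(I-\Pi_n)\phi_i$. By Minkowski's inequality, with $\|c\|_{(D)}\le\|c\|_2$ for the second part,
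\begin{equation}\label{trunc}
\sqrt{P_c}\le\sqrt{J_n}+\sqrt{\Pr[\sn>n]},\qquad J_n=\sup\ \frac1N\sum_i\E_kF_k(\Pi_n\phi_i).
\end{equation}

\section{Moments of masked coherent states}\label{s3}

In this section we bound the moment in (\ref{holder}) for a fully random mask. We write $\|f\|_r=(\E|f|^r)^{1/r}$. The model for our bound is the holomorphic hypercontractive inequality of Weissler for a continuous phase \cite{Wei} and of Janson for Gaussian variables \cite{Jan}. On cyclic groups the optimal inequality for general functions \cite{Yao} has the constant $2p-1$ in place of $p$ in (\ref{twob}) below, which would double $C$ in the exponent.

\subsection{One random phase}

Let $p\ge1$ and $a,b\in\mC$, and let $\xi$ be a random variable with $|\xi|=1$. We show that
\begin{align}
\|a+b\xi\|_{2p}^2&\le|a|^2+(2p-1)|b|^2&&\text{if }\E\xi=0,\label{twoa}\\
\|a+b\xi\|_{2p}^2&\le|a|^2+p|b|^2&&\text{if }\E\xi=\E\xi^2=\E\xi^3=0.\label{twob}
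\end{align}
We use Bonami's inequality \cite{Bon}: for $r\ge2$, real $a,b_i$ and independent uniform signs $\epsilon_i$,
\begin{equation}\label{bon}
\Big\|a+\sum_ib_i\epsilon_i\Big\|_r^2\le a^2+(r-1)\sum_ib_i^2 .
\end{equation}

By homogeneity and continuity we may take $a=1$ and $t=|b|^2\notin\{0,1\}$. Then
\[
|1+b\xi|^2=(1+t)(1+vZ),\qquad v=\frac{2\sqrt t}{1+t}<1,\qquad Z={\rm Re}\frac{b\xi}{|b|}\in[-1,1].
\]
Put $g(z)=(1+vz)^p$. If $\E\xi=0$, then $\E Z=0$, and convexity gives $\E g(Z)\le\E g(\epsilon_1)$. Hence $\|1+b\xi\|_{2p}\le\|1+\sqrt t\,\epsilon_1\|_{2p}$, and (\ref{twoa}) follows from (\ref{bon}).

Under the hypothesis of (\ref{twob}), the first three moments of $Z$ are $0,\frac12,0$. They agree with those of $Z_1=(\epsilon_1+\epsilon_2)/2$ and $Z_2=\epsilon_1/\sqrt2$. The sign of $g^{(4)}$ is that of $(p-1)(p-2)(p-3)$.

If $g^{(4)}\ge0$, let $h$ be the cubic Hermite interpolant of $g$ at the nodes $-1,0,0,1$. Its remainder is $g(z)-h(z)=g^{(4)}(z^*)z^2(z^2-1)/24\le0$ on $[-1,1]$. Thus
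\[
\E g(Z)\le\E h(Z)=\E h(Z_1)=\E g(Z_1).
\]
If $g^{(4)}\le0$, the double nodes $\pm1/\sqrt2$ give the remainder $g^{(4)}(z^*)(z^2-\frac12)^2/24\le0$, and so $\E g(Z)\le\E g(Z_2)$.

Let $p\ge2$. For both $Z_1$ and $Z_2$, Eq.~(\ref{bon}) gives $\|1+vZ_i\|_p^2\le1+(p-1)v^2/2$. Therefore
\[
\|1+b\xi\|_{2p}^4\le(1+t)^2+2(p-1)t\le(1+pt)^2 .
\]

Let $1\le p\le2$, so that the comparison with $Z_1$ applies. For $m\ge1$ we have
\[
0\le\binom p{2m}\le\frac{p(p-1)}{2m(2m-1)},\qquad \frac1{2m}\le\binom{2m}m4^{-m}.
\]
Comparing power series, and using $\sqrt{1-v^2}=|1-t|/(1+t)$, we obtain
\begin{align*}
\E g(Z_1)&=1+\frac12\sum_{m\ge1}\binom p{2m}v^{2m}\le1+\frac{p(p-1)}2\big(1-\sqrt{1-v^2}\big)\\
&\le1+\frac{p(p-1)t}{1+t}\le\Big(\frac{1+pt}{1+t}\Big)^p .
\end{align*}
The last step is Bernoulli's inequality. This completes the proof of (\ref{twob}).

\subsection{One mode}

Let $\zeta$ be a uniform $q$th root of unity with $q\ge4$, and let $|\alpha|^2=s<1$. Put $x=\sqrt s$ and $\tau_n=x^n/\sqrt{n!}$. For $\phi=\sum_n\phi_n|n\rangle$ we have
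\[
\langle\phi|\zeta\alpha\rangle=c+\sum_{q\nmid n}c_n\zeta^n,\qquad c=\sum_{q\mid n}c_n,\qquad |c_n|=e^{-s/2}\tau_n|\phi_n| .
\]
Set $\kappa_1=p$ and $\kappa_n=2p$ for $n\ge2$. Set $\Sigma=\sum_{q\nmid n}\sqrt{\kappa_n}|c_n|$ and, if $\Sigma>0$, $\delta_n=\sqrt{\kappa_n}|c_n|/\Sigma$. Then $\langle\phi|\zeta\alpha\rangle$ is the convex combination, with weights $\delta_n$, of the functions $c+c_n\zeta^n/\delta_n$. We apply (\ref{twob}) to $n=1$ and (\ref{twoa}) to the other terms. The triangle inequality gives
\[
\|\langle\phi|\zeta\alpha\rangle\|_{2p}^2\le|c|^2+\Sigma^2 ,
\]
which is also true when $\Sigma=0$.

Next we apply $(\sum a_n|\phi_n|)^2\le(\sum a_n)\sum a_n|\phi_n|^2$, for $a_n\ge0$, to both terms. This bounds the right-hand side by $\langle\phi|W|\phi\rangle$. The operator $W$ is diagonal in the number basis, does not depend on the phase of $\alpha$, and satisfies
\[
e^s\,\Tr W\le(1+\sigma_0)^2+p\sigma_1^2,\qquad \sigma_0=\sum_{n\ge4}\tau_n,\qquad \sigma_1=x+\sqrt2\sum_{n\ge2}\tau_n .
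\]
Let $w=x/(1-x)$. Then $w-\sigma_1=\sum_{n\ge3}(1-\sqrt{2/n!})x^n\ge0.4x^2w$ and $w+\sigma_1\ge2x$. Also $\sigma_0\le\min\{1,x^3w/\sqrt{24}\}$. Hence
\[
2\sigma_0+\sigma_0^2\le3\sigma_0\le0.8x^3w\le w^2-\sigma_1^2\le p(w^2-\sigma_1^2).
\]
We conclude that
\begin{equation}\label{one}
\Tr W\le e^{-s}(1+pw^2)\le\exp\Big[\frac{ps}{(1-\sqrt s)^2}-s\Big].
\end{equation}

\subsection{Many modes}

Let $\psi^{(1)}$ and $\psi^{(2)}$ be independent random vectors with $\|\langle\phi|\psi^{(i)}\rangle\|_{2p}^2\le\langle\phi|W_i|\phi\rangle$ for all $\phi$, where $W_1=\sum_nw_n|n\rangle\langle n|$. Write a vector of the joint system as $\phi=\sum_n|n\rangle\otimes\chi_n$. Averaging first over $\psi^{(1)}$, and then using the triangle inequality in $L^p$, we get
\[
\|\langle\phi|\psi^{(1)}\otimes\psi^{(2)}\rangle\|_{2p}^2
\le\Big\|\sum_nw_n|\langle\chi_n|\psi^{(2)}\rangle|^2\Big\|_p
\le\langle\phi|W_1\otimes W_2|\phi\rangle .
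\]
Now consider (\ref{mask}) with a fully random mask, $q\ge4$ and all $s_j<1$. By induction and (\ref{one}), there is a positive operator $W_p$ such that for all $\ell$ and $\phi$
\begin{equation}\label{moment}
\big(\E_\zeta|\langle\phi|\psi_{\zeta\ell}\rangle|^{2p}\big)^{1/p}\le\langle\phi|W_p|\phi\rangle,\qquad
\Tr W_p\le e^{p\hat S-S},
\end{equation}
where
\[
\hat S=\sum_j\frac{s_j}{(1-\sqrt{s_j})^2}.
\]
For masked PPM, $\hat S=S/(1-\sqrt{S/N})^2$, and $\hat S-S$ is exponentially small in $T$.

\section{Eve's symbol error probability}\label{s4}

\subsection{Bound for all attacks}

Consider any signal set with a common spectrum and all $s_j<1$, encrypted by a fully random mask with $q\ge4$. We insert (\ref{moment}) into (\ref{holder}) and sum over $i$ in (\ref{red}). Since $\sum_i\langle\phi_i|W_p|\phi_i\rangle=\Tr W_p$, we obtain
\begin{equation}\label{mainp}
P_c\le\Big(\frac DN\Big)^{1-1/p}e^{p\hat S-S}\qquad\text{for every }p\ge1 .
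\end{equation}
If $\ln(N/D)\ge\hat S$, the choice $p=\sqrt{\ln(N/D)/\hat S}$ gives our main bound,
\begin{equation}\label{main}
\boxed{\ P_c\le\exp\Big[-\Big(\sqrt{\ln(N/D)}-\sqrt{\hat S}\Big)^2+\hat S-S\Big].\ }
\end{equation}
A block of $L$ symbols with independent masks is again a signal set with a common spectrum. So (\ref{main}) covers joint attacks on the block, with $N^L$, $LS$ and $L\hat S$ in place of $N$, $S$ and $\hat S$.

The same calculation verifies the criterion (\ref{crit}). Let $D=1$ and $p>1$. The conditional entropy is at least Arimoto's conditional entropy of order $p$ \cite{FB}:
\[
H(X|Y^E,\bK)\ge\frac p{1-p}\ln\sum_y\E_k\Big(\sum_\ell P(\ell,y|k)^p\Big)^{1/p}.
\]
By Jensen's inequality and (\ref{moment}), the sum over $y$ is at most $N^{1/p-1}e^{p\hat S-S}$. Taking $p=1+\sqrt{1-S/\hat S}$, we find for every measurement
\begin{equation}\label{equiv}
H(X|Y^E,\bK)\ge\ln N-\Big(\sqrt{\hat S}+\sqrt{\hat S-S}\Big)^2 .
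\end{equation}
For masked PPM this is $\ln N-S-o(1)$, while Bob's conditional entropy tends to $0$.

\subsection{Heterodyne attack with a stored photon}

We now give a matching attack on every canonical encryption with $S>1$. Let $\Phi$ be the standard normal distribution function. Eve taps off a beam with mean photon number $1$ and heterodynes the rest, with result $\gamma\in\mC^M$. Once she knows $k$, she computes $y_m=\sqrt2\,{\rm Re}\langle u_{km}|\gamma\rangle$ and lists the $D$ indices with the largest values.

The $y_m$ are independent normal variables with variance $1$ and mean $\sqrt{2(S-1)}\,\delta_{m\ell}$. Put $a=\sqrt{2\ln(N/D)}$. Since $\Phi(-a)\le\frac12e^{-a^2/2}$, the expected number of wrong indices with $y_m\ge a$ is at most $D/2$. With probability at least $1/2$ there are fewer than $D$ of them. Hence
\begin{equation}\label{list}
\Pr[\ell\text{ is in the list}]\ge\tfrac12\Phi\big(\sqrt{2(S-1)}-a\big).
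\end{equation}

Independently of $\gamma$, the tapped beam supplies a photon in the state $u_{k\ell}$ with probability $1-1/e$. Eve applies to it the instrument with Kraus operators $\sqrt{M/D}\,P$, where $P$ ranges over the rank-$D$ projectors with their invariant probability measure. She stores the output. After learning $k$, she makes the square-root measurement for the vectors $Pu_{km}$ with $m$ in the list.

Suppose that $\ell$ is in the list, and let $\Gamma$ be the Gram matrix of these vectors. The standard moments of a random projector give $\E\Gamma_{\ell\ell}=D/M$ and
\[
\E(\Gamma^2)_{\ell\ell}=\frac{D(D+1)}{M(M+1)}+(D-1)\frac{D(M-D)}{M(M^2-1)}\le\frac{2D^2}{M^2}.
\]
We apply H\"older's inequality to the averaged spectral measure of $\Gamma$ at $\ell$. Her conditional success probability is then
\[
\frac MD\,\E\big[(\sqrt\Gamma)_{\ell\ell}^2\big]\ge\frac MD\big(\E(\sqrt\Gamma)_{\ell\ell}\big)^2\ge\frac MD\,\frac{(\E\Gamma_{\ell\ell})^3}{\E(\Gamma^2)_{\ell\ell}}\ge\frac12 .
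\]
Since $(1-1/e)/4>1/7$, every canonical encryption satisfies
\begin{equation}\label{attack}
P_c\ge\frac17\,\Phi\Big(\sqrt{2(S-1)}-\sqrt{2\ln(N/D)}\Big)=e^{-TE_s+o(T)} .
\end{equation}

\subsection{Exact exponent}

Eqs.~(\ref{main}) and (\ref{attack}) prove (\ref{Es}) for masked PPM with a fully random mask. When $R-Q\le C$, Eq.~(\ref{attack}) alone suffices. They also show that no canonical encryption has a larger exponent than a mask with four phases.

For $D=1$ no tap is needed, and (\ref{list}) holds with $S$ in place of $S-1$. We have $\Phi(-z)\ge e^{-z^2/2}/(\sqrt{2\pi}(1+z))$ for $z\ge0$. So for $R>C$ no measurement exceeds the success probability of the heterodyne receiver by more than a factor $O(\sqrt T)$.

As an example we take the ratio $R/C=3$ used in \cite{S2}, with $N=2^{22}$ and $D=1$. Then $S\approx5.08$, and Bob's error probability is about $6.2\times10^{-3}$. By (\ref{main}), Eve's error probability exceeds $0.93$ for every measurement.

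Finally we consider CPPM with a Haar random $N\times N$ unitary. This unitary has the same distribution as $V\,{\rm diag}(\zeta)\,\mathcal F$. Here $\mathcal F$ is the Fourier transform, $V$ is Haar random, and $\zeta$ is an independent fully random mask. If Eve is told $V$ in advance, she can undo it and faces masked PPM. Hence (\ref{main}) and (\ref{Es}) hold for this system as well.

\section{Key length}\label{s5}

A fully random mask uses $N\ln q$ nats of key, which is exponential in $T$. In this section we reduce this to order $T^2$ and show that the order cannot be reduced further.

\subsection{Random table of masks}\label{s51}

Let the key of masked PPM select one entry of a public table of $K$ independent fully random masks, where $\ln K/T^2\to\nu R$ and $\nu>0$. We show that, in probability over the table,
\begin{equation}\label{table}
\boxed{\ -\frac1T\ln P_c\ \to\ \min\{E_s,\,I(\nu)\}.\ }
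\end{equation}
In particular, for $R-Q>C$ the threshold for a positive exponent is $\ln K\sim S\ln N$.

We first need a sampling bound. Its proof adapts the chaining argument of Rudelson and Vershynin \cite{RV}; sums of squared maxima are treated by chaining in \cite{Lee}. Let $B_1,\dots,B_K$ be i.i.d.\ complex $N\times d$ matrices whose rows have Euclidean norm at most $1$. Put
\[
f_k(\phi)=\|B_k\phi\|_{(D)}^2,\qquad \mu=\sup_{\|\phi\|\le1}\E f_1(\phi),\qquad Z=\sup_{\|\phi\|\le1}\sum_kf_k(\phi).
\]
With $c$ denoting absolute constants, we claim that
\begin{equation}\label{sample}
\E Z\le2K\mu+\Theta,\qquad \Theta=cD\ln(2KN)\ln^2(2d).
\end{equation}

The tools used in the proof can be found in \cite{LT}. Symmetrization gives $\E Z\le K\mu+2\E\sup_\phi\sum_k\epsilon_kf_k(\phi)$. Fix the matrices and put $|\phi|_*=\max_k\|B_k\phi\|_\infty\le\|\phi\|$. Since $|\sqrt{f_k(\phi)}-\sqrt{f_k(\phi')}|\le\sqrt D\,|\phi-\phi'|_*$, on the unit ball we have
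\[
\Big(\sum_k|f_k(\phi)-f_k(\phi')|^2\Big)^{1/2}\le2\sqrt{DZ}\,|\phi-\phi'|_* .
\]
Let $\mathcal N(r)$ be the number of $|\cdot|_*$-balls of radius $r$ needed to cover the unit ball. Dudley's inequality gives
\[
\E_\epsilon\sup_\phi\sum_k\epsilon_kf_k(\phi)\le c\sqrt{DZ}\int_0^1\sqrt{\ln\mathcal N(r)}\,dr .
\]
Comparison of volumes gives $\ln\mathcal N(r)\le2d\ln(3/r)$. The dual Sudakov inequality gives $r\sqrt{\ln\mathcal N(r)}\le c\,\E|g|_*\le c\sqrt{\ln(2KN)}$, where $g$ is a standard Gaussian vector. We use the first bound for $r\le1/(2d)$ and the second for larger $r$. The integral is then at most $c\sqrt{\ln(2KN)}\ln(2d)$. Hence
\[
\E Z\le K\mu+\sqrt{\Theta\,\E Z}\le K\mu+\tfrac12(\Theta+\E Z),
\]
which is (\ref{sample}).

We apply this on the range of $\Pi_n$, which has dimension $d\le(N+1)^n$. On this space define
\[
W'=(D/N)^{1-1/p}\,\Pi_nW_p\Pi_n+\eta\Pi_n,\qquad \eta=\frac\Theta{NK}.
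\]
Let $B_k$ have the rows $\sqrt\eta\,\langle\psi_{k\ell}|\Pi_nW'^{-1/2}$, whose norms are at most $1$. Eqs.~(\ref{holder}) and (\ref{moment}) give $\mu\le\eta N$, so $\E Z\le3\Theta$. By the definition of $Z$, every $\phi$ in the range of $\Pi_n$ satisfies
\[
\frac1{NK}\sum_kF_k(\phi)\le\frac Z\Theta\langle\phi|W'|\phi\rangle .
\]
Therefore $J_n\le(Z/\Theta)\Tr W'$. With (\ref{trunc}), the average over the table obeys
\begin{equation}\label{tableub}
\E P_c\le6\Big(\frac DN\Big)^{1-1/p}e^{p\hat S-S}+\frac{6\Theta(N+1)^n}{NK}+2\Pr[\sn>n].
\end{equation}

Take $n=\lfloor\nu'T\rfloor$ with $0<\nu'<\nu$, and take the best $p\ge1$. The first term is at most $e^{-TE_s+o(T)}$, and the third is $e^{-TI(\nu')+o(T)}$. The second is $e^{-\Omega(T^2)}$, because $\Theta=e^{O(T)}$. By Markov's inequality, $P_c\le T\,\E P_c$ with probability at least $1-1/T$. Letting $\nu'\uparrow\nu$ shows that the exponent is at least $\min\{E_s,I(\nu)\}$.

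Conversely, the exponent is at most $E_s$ by (\ref{attack}). It remains to give an attack with exponent $I(\nu)$. Take $n=\lceil\nu''T\rceil$ with $\nu''>\nu$. With probability $e^{-TI(\nu'')+o(T)}$ Eve finds at least $n$ photons. She then makes the square-root measurement for the $KN$ vectors $u_x^{\otimes n}$, where $x=(k,\ell)$. Let $\Gamma$ be their Gram matrix. As in \cite{HJSWW}, the inequality $\sqrt z\ge(3z-z^2)/2$ bounds her conditional error probability by
\[
1-(\sqrt\Gamma)_{xx}^2\le\sum_{x'\ne x}|\langle u_x|u_{x'}\rangle|^{2n}.
\]
Terms with the same key vanish. For different keys the overlap is $\sum_jb_j\xi_j$, with $|b_j|=1/N$ and independent uniform $q$th roots of unity $\xi_j$. Applying (\ref{twob}) to one $\xi_j$ at a time gives $\|\sum_jb_j\xi_j\|_{2n}^2\le n/N$. So the expected error probability is at most $KN(n/N)^n$, which tends to $0$. Markov's inequality and $\nu''\downarrow\nu$ complete the proof of (\ref{table}).

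\subsection{Polynomial masks}

A random table is too large to store, so we also give explicit masks. Let $N\ge5$ be a prime larger than $S$, let $2\le t<N$, and put $\omega=e^{2\pi i/N}$. For a key $(k_0,k_2,\dots,k_t)\in\mathbb F_N^t$, of length $t\ln N$, define
\begin{equation}\label{poly}
\zeta_j=\omega^{k_0+k_2j^2+\cdots+k_tj^t}.
\end{equation}
By (\ref{ppm}) the message supplies the linear term. Thus mode $j$ has the phase $\omega^{f(j)}$, where $f$ is a uniformly random polynomial of degree at most $t$.

Consider a moment
\[
\E\,\omega^{f(j_1)+\cdots+f(j_a)-f(j'_1)-\cdots-f(j'_b)},\qquad a,b\le t .
\]
It equals $1$ if the multisets $\{j_i\}$ and $\{j'_i\}$ have the same power sums of orders $0,\dots,t$ in $\mathbb F_N$, and $0$ otherwise. Since $t<N$, order $0$ forces $a=b$, and Newton's identities then force the multisets to be equal. A fully random mask with $q=N$ has the same moments.

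Now let $p$ be a positive integer and $n=\lfloor t/p\rfloor$. Then $\langle\phi|\Pi_n|\psi_{k\ell}\rangle^p$ is a polynomial of degree at most $t$ in the phases. So the $2p$th absolute moment of $\langle\phi|\Pi_n|\psi_{k\ell}\rangle$ over $(k,\ell)$ is the same as for the fully random mask. Eqs.~(\ref{holder}), (\ref{trunc}) and (\ref{moment}) give
\begin{equation}\label{polybound}
\sqrt{P_c}\le\Big[\Big(\frac DN\Big)^{1-1/p}e^{p\hat S-S}\Big]^{1/2}+\sqrt{\Pr[\sn>t/p]} .
\end{equation}

For $t\sim\tau T$ the exponent is therefore at least
\[
\min\{(1-1/p)(R-Q)-(p-1)C,\ I(\tau/p)\}.
\]
With $p=2$ this is positive when $R-Q>2C$ and $\tau>2C$. If $\sqrt{(R-Q)/C}$ is an integer, this choice of $p$ attains $E_s$ for a sufficiently large constant $\tau$. In the example of Section~\ref{s4}, take the prime $N=2^{22}-3$, $t=40$ and $p=2$. Then (\ref{polybound}) gives an error probability above $0.9$ for every measurement, with a key of $880$ bits.

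\subsection{Lower bound on the key length}

Let one key with $K$ values drive canonical encryptions of $L$ independent symbols, through an arbitrary deterministic generator. Let $P_c^{(L)}$ be Eve's optimal probability of decoding all $L$ symbols, with $D=1$. We show that for every integer $m\ge1$
\begin{equation}\label{keylb}
\boxed{\ P_c^{(L)}\ge K^{-1/m}\,\Pr[\sn\ge m]^L .\ }
\end{equation}

Write $x=(k,\ell_1,\dots,\ell_L)$, and let $u_x$ be the tensor product of the $L$ unit vectors in (\ref{canon}). For fixed $k$ these products are orthonormal. Eve counts the photons in each symbol. With probability $\Pr[\sn\ge m]^L$, independently of $x$, she obtains $u_x^{\otimes m}$. Define
\[
G_{xx'}=\langle u_x|u_{x'}\rangle,\qquad (\rho_r)_{xx'}=\frac{(G_{xx'})^r}{KN^L},\qquad H_r=-\Tr\rho_r\ln\rho_r .
\]
The density matrix $\rho_1$ has the same nonzero eigenvalues as $\E_x|u_x\rangle\langle u_x|\le N^{-L}I$. Hence $H_1\ge L\ln N$. Also $H_{m+1}\le\ln K+L\ln N$. So some $r\in\{1,\dots,m\}$ satisfies
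\begin{equation}\label{incr}
H_{r+1}-H_r\le\frac{\ln K}m .
\end{equation}

Eve makes the square-root measurement on $r$ copies. The true index $x$ and her outcome $x'$ have the joint probability $|(\sqrt{\rho_r})_{xx'}|^2$. After learning $k$, she outputs the message sequence $\ell'$ with probability $|\langle u_{x'}|u_{k\ell'}\rangle|^2$. These probabilities sum to at most $1$.

Let $\mathcal G$ denote entrywise multiplication by $G$. This map is positive and trace preserving, and $\mathcal G(\rho_r)=\rho_{r+1}$. By the Cauchy--Schwarz inequality, her conditional success probability is at least
\begin{equation}\label{cs}
\sum_{x,x'}|(\sqrt{\rho_r})_{xx'}|^2|G_{xx'}|^2=\Tr\big[\mathcal G(\sqrt{\rho_r})^2\big]\ge\Big(\Tr\big[\mathcal G(\sqrt{\rho_r})\sqrt{\rho_{r+1}}\big]\Big)^2 .
\end{equation}

We bound the last trace by the entropy gain of $\mathcal G$; related bounds appear in \cite{BDW}. Let $a_i,e_i$ and $b_j,e'_j$ be the eigenvalues and eigenvectors of $\rho_r$ and $\rho_{r+1}$. The numbers
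\[
\pi_{ij}=a_i\langle e'_j|\mathcal G(|e_i\rangle\langle e_i|)|e'_j\rangle
\]
form a probability distribution with marginals $a$ and $b$. Jensen's inequality gives
\[
\Tr\big[\mathcal G(\sqrt{\rho_r})\sqrt{\rho_{r+1}}\big]=\sum_{\pi_{ij}>0}\pi_{ij}\sqrt{b_j/a_i}\ge e^{-(H_{r+1}-H_r)/2}.
\]
Together with (\ref{incr}) and (\ref{cs}), this proves (\ref{keylb}).

Take $m=\lceil(1-\delta)S\rceil$ with $0<\delta<1$, so that $\Pr[\sn\ge m]\to1$. Since $\delta$ is arbitrary, for any fixed $E>0$
\begin{equation}\label{quad}
P_c^{(L)}\le e^{-ELT}\quad\Longrightarrow\quad\frac{\ln K}L\ge(CE-o(1))\,T^2 .
\end{equation}
For one symbol, Section~\ref{s51} attains $E_s$ with $\ln K=O(T^2)$. The order $T^2$ is therefore optimal.

\section{Conclusions}

We have removed the heterodyne assumption from the security analysis of phase mask and CPPM encryption. Against all attacks with a memory of $QT$ nats, the exact exponent is $(\sqrt{R-Q}-\sqrt C)_+^2$. A mask with four phases attains it, and the criterion (\ref{crit}) holds for every measurement when $R>C$.

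This security has a cost that the heterodyne analysis does not show. By (\ref{quad}), a positive exponent needs a key longer than the message by a factor of order $S$, and no pseudorandom generator avoids this against unrestricted measurements. In that regime the inequality $H(X|Y)\le H(\bK)$ is not violated. What the cipher offers is a guessing probability that stays exponentially small after the key is disclosed.

We have found the exact dependence on the key length for random tables. The best constant in front of $T^2$ over all canonical encryptions remains open.

\end{document}
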